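\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}

\newcommand\R{{\mathbb R}}
\newcommand\E{\mathop{\mathbb E}\displaylimits}
\renewcommand\P{\mathop{\mathbb P}\displaylimits}
\newcommand\En{{\mathcal E}}
\newcommand\bx{{\bf x}}
\def\epsilon{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\Var}{Var}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\noindent{\sc #1:}}{\hfill$\Box$\medskip}

\title{\bf Does Cheeger-type Approximation Need Semidefinite Programming?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy

\begin{titlepage}
\maketitle

\begin{abstract}
The {\em sparsest cut} problem for a pair of graphs $G,H$ asks for a cut that separates a small share of the weight of $G$ relative to the share of the weight of $H$ that it separates. Trevisan (2013) proved that, when $H$ has rank one, a cut of sparsity at most $8\sqrt{opt}$ can be found in polynomial time. He solves the Goemans-Linial semidefinite program and rounds it with one of two metric embeddings, depending on the geometry of the solution.

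We give an elementary proof of this theorem, with the same constant, that uses no semidefinite program, no metric embedding and no randomness. The textbook proof of Cheeger's inequality fails in this setting because of a term that involves the volume of the cut. One minimum cut computation produces a set of vertices on which that term cancels, and a second one checks that little is lost by restricting to this set.

Trevisan's argument also bounds the integrality gap of the semidefinite program. We recover that bound separately, with a better constant, by a short argument with no case analysis.
\end{abstract}
\thispagestyle{empty}
\end{titlepage}

\section{Introduction}

Let $G$ and $H$ be undirected graphs with nonnegative weights on a common vertex set $V$. Write $\bar G(u,v)$ and $\bar H(u,v)$ for their weights, each scaled to sum to 1 over ordered pairs. The {\em sparsity} of a cut $(S,V-S)$ is
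\[
\sigma(S) := \frac{\sum_{u\in S,\,v\notin S}\bar G(u,v)}{\sum_{u\in S,\,v\notin S}\bar H(u,v)} ,
\]
or $\infty$ if the denominator vanishes, and $opt$ denotes the least sparsity of a cut. The graph $H$ has {\em rank one} if $\bar H(u,v)=\mu(u)\mu(v)$ for a probability distribution $\mu$ on $V$.

The best understood case is the one in which $\mu(v)$ is proportional to the degree of $v$ in $G$. There, the proof of the discrete Cheeger inequality \cite{AM85,A86,M89} shows that a level set of an eigenvector has sparsity $O(\sqrt{opt})$. A guarantee of this form is called a {\em Cheeger-type approximation}.

Trevisan \cite{T13} obtained such a guarantee for every $\mu$. His proof starts from a solution of the Goemans-Linial semidefinite program. If half of the mass of $\mu$ lies in a small ball, he rounds the distance to that ball. Otherwise he rounds a randomized embedding of $\ell_2$ into $\ell_1$. The only later proof we know of is that of Krauthgamer and Wagner \cite{KW16}, who extend the theorem to cuts separating two given vertices and keep both the semidefinite program and the two cases.

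Trevisan also showed that neither the spectral relaxation nor the Leighton-Rao linear program suffices by itself. This leaves a natural question: {\em can the theorem be proved by the ordinary Cheeger argument, after some preparation of the graph?}

\paragraph{An Elementary Proof.}
We show that it can. Write $e(S)$ for the $\bar G$-weight leaving $S$, and $\vol(S)$ for the sum of the $\bar G$-degrees in $S$. Given a vector of Rayleigh quotient below $a^2/2$ with respect to $\mu$, Cheeger's argument finds a set with
\[
2e(S) < a\,\mu(S)+a\vol(S).
\]
The trouble is the last term, which can be much larger than $a\,\mu(S)$. We therefore compute a set $K$ minimizing
\[
e(K)+a\vol(K)-a\,\mu(K),
\]
which is a minimum cut problem, and run Cheeger's argument in the subgraph induced by $K$. The minimality of $K$ cancels the volume term, and it also pays for the edges that leave $K$. A second minimum cut either is itself sparse, or shows that a very sparse cut of $G$ would restrict to a good test vector on $K$.

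The proof is in Section~\ref{sec:main} and includes Cheeger's argument in full. It takes for granted only that minimum $s$-$t$ cuts and Gaussian elimination can be computed in polynomial time. The resulting algorithm is deterministic and uses exact rational arithmetic.

The individual steps have precedents. Comparing a minimizer $K$ with $K-S$, in order to pass from cuts of an induced subgraph to cuts of the whole graph, appears in the work of Li \cite[Section~3]{L26} on higher-order Cheeger inequalities, where it is credited to Lau. The trimming step of Saranurak and Wang \cite{SW19} is related. Li's objective rewards volume, whereas ours charges for volume and rewards $\mu$; this is what produces the cancellation. Our second minimum cut is the cut improvement step of Andersen and Lang \cite{AL08}.

\paragraph{The Integrality Gap.}
Trevisan's theorem is stated in terms of $opt$, but his proof gives the same bound in terms of the value of the semidefinite program. In Section~\ref{sec:sdp} we reprove this additional fact, replacing the two cases by the formula for the variance. That section is not needed for the main proof.

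\section{Notation and Subroutines}

Throughout, the weights are rational, $\bar H(u,v)=\mu(u)\mu(v)$, and $\mu$ is not concentrated on one vertex, so that $opt<\infty$. Put
\[
e(A,B):=\sum_{u\in A,\,v\in B}\bar G(u,v),\qquad e(S):=e(S,V-S),\qquad \vol(S):=e(S,V).
\]
Then $\vol(V)=\mu(V)=1$ and
\[
\sigma(S)=\frac{e(S)}{\mu(S)(1-\mu(S))}.
\]

\subsection*{Minimum Cuts}

For any $c:V\to\mathbb Q$, one minimum $s$-$t$ cut computation minimizes $e(S)+\sum_{v\in S}c(v)$ over all $S\subseteq V$. Indeed, add vertices $s,t$ to $\bar G$, and join each $v$, with capacity $|c(v)|$, to $t$ if $c(v)>0$ and to $s$ otherwise. The capacity of the cut $S\cup\{s\}$ differs from the objective by a constant.

\subsection*{Quadratic Forms}

Given a rational quadratic form $Q$, symmetric Gaussian elimination finds in polynomial time a rational vector $f$ with $Q(f)<0$, or determines that $Q$ is positive semidefinite (see \cite{GLS88}). This is our exact substitute for computing an eigenvector.

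\section{Cheeger's Argument After a Minimum Cut}\label{sec:main}

This section is devoted to Trevisan's theorem \cite[Theorem~1]{T13}, in the following form.

\begin{theorem}\label{th:main}
For every graph $G$ and every rank-1 graph $H$, a cut of sparsity at most $8\max\{\sqrt{opt},\,opt\}$ can be found in deterministic polynomial time.
\end{theorem}

In \cite{T13} it is taken throughout that $opt\le1$, and then the bound is $8\sqrt{opt}$.\footnote{Self-loops in $H$ can make $opt$ larger than 1, which is why we write a maximum. If the loops are deleted before normalizing, all sparsities are multiplied by one factor $c\le 1$ and the optimum becomes at most 1. So Theorem~\ref{th:main} gives $8\sqrt{opt}$ under that convention too.}

\subsection{Technical Preliminaries}

Fix a rational $a>0$. Let $K\subseteq V$ minimize
\[
F(K):=e(K)+a\vol(K)-a\,\mu(K).
\]
We have $F(V)=0$, and we take $K=V$ if the minimum is $0$. Thus $\mu(K)>0$ in all cases.

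\begin{lemma}\label{lm:core}
Every $S\subseteq K$ satisfies $e(S)\le 2e(S,K-S)-a\vol(S)+a\,\mu(S)$. In particular, $e(K)\le a\,\mu(K)$.
\end{lemma}

\begin{proof}
Since $e(K-S)-e(K)=e(S,K-S)-e(S,V-K)=2e(S,K-S)-e(S)$, this is the inequality $F(K-S)\ge F(K)$.
\end{proof}

For $f:K\to\R$ and $T\subseteq V$, define
\begin{align*}
\En(f)&:=\frac12\sum_{u,v\in K}\bar G(u,v)\,(f(u)-f(v))^2,\\
\Var(f)&:=\min_{m\in\R}\ \sum_{v\in K}\mu(v)\,(f(v)-m)^2,\\
\cov(T)&:=\mu(T\cap K)-\mu(T)\mu(K).
\end{align*}
The best $m$ is the $\mu$-weighted mean of $f$, so $\En$ and $\Var$ are both rational quadratic forms. The function $\cov$ is additive over the elements of $T$, and $\cov(V-T)=-\cov(T)$.

\subsection{Proof of Theorem \protect\ref{th:main}}

The first step is the usual proof of Cheeger's inequality, carried out inside $K$ and followed by Lemma~\ref{lm:core}.

\begin{lemma}\label{lm:sweep}
Given $f:K\to\mathbb Q$ with $\En(f)<\frac{a^2}{2}\Var(f)$, we can find in polynomial time a cut of sparsity less than $4a$.
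\end{lemma}

\begin{proof}
Let $m$ be a $\mu$-median of $f$ on $K$, and consider $\max\{f-m,0\}$ and $\max\{m-f,0\}$. The support of each has $\mu$-measure at most $1/2$. Their energies $\En$ add up to at most $\En(f)$, and their squares add up to $(f-m)^2$. So one of them, say $h$, satisfies
\[
\En(h)<\frac{a^2}{2}\sum_{v\in K}\mu(v)h(v)^2 .
\]
Let $S_t:=\{v\in K: h(v)^2>t\}$. For all reals $x,y$,
\[
|x^2-y^2|\ \le\ \frac1a(x-y)^2+\frac a4(x+y)^2\ \le\ \frac1a(x-y)^2+\frac a2(x^2+y^2),
\]
and therefore
\begin{align*}
\int_0^\infty 2e(S_t,K-S_t)\,dt
&=\sum_{u,v\in K}\bar G(u,v)\,|h(u)^2-h(v)^2|\\
&\le \frac2a\,\En(h)+a\sum_{v\in K}\vol(v)h(v)^2\\
&< a\sum_{v\in K}\bigl(\mu(v)+\vol(v)\bigr)h(v)^2
\ =\ \int_0^\infty a\bigl(\mu(S_t)+\vol(S_t)\bigr)\,dt .
\end{align*}
Hence some $S=S_t$, which we find by trying all level sets, has $2e(S,K-S)<a\,\mu(S)+a\vol(S)$. Substituting this in Lemma~\ref{lm:core} cancels the volume and leaves $e(S)<2a\,\mu(S)$. As $\mu(S)\le1/2$, we get $\sigma(S)<4a$.
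\end{proof}

If there is no such $f$, then $G$ may still have a sparse cut that is invisible from $K$. The second hypothesis of the next lemma excludes this.

\begin{lemma}\label{lm:lower}
Suppose that $\En(f)\ge\frac{a^2}{2}\Var(f)$ for all $f:K\to\R$, and that $e(T)\ge4a\cov(T)$ for all $T\subseteq V$. Then $opt\ge 3a^2/(8+a)$.
\end{lemma}

\begin{proof}
Let $k:=\mu(K)>0$. Taking $T=K$ gives $4ak(1-k)\le e(K)\le ak$, so $k\ge3/4$.

Now let $S\subseteq V$ be arbitrary, and put $s:=\mu(S)$ and $p:=\mu(S\cap K)/k$. The indicator $f$ of $S\cap K$ has $\Var(f)=kp(1-p)$ and $\En(f)\le e(S)$. Also $\cov(S)=k(p-s)$, so the second hypothesis, applied to $S$ and to $V-S$, gives $4ak|p-s|\le e(S)$. Since $x(1-x)$ is 1-Lipschitz on $[0,1]$,
\[
s(1-s)\ \le\ p(1-p)+|p-s|\ \le\ \frac{2e(S)}{a^2k}+\frac{e(S)}{4ak}\ \le\ \frac{8+a}{3a^2}\,e(S).
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
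We start with any cut of finite sparsity, such as a vertex in the support of $\mu$, and improve it repeatedly. Let $\sigma$ be the sparsity of the current cut. If $\sigma=0$ we stop. Otherwise we set $a:=\sigma/4.2$ and do the following.
\begin{enumerate}
\item Compute $K$ by a minimum cut.
\item Look for $f$ with $\En(f)-\frac{a^2}{2}\Var(f)<0$. If there is one, Lemma~\ref{lm:sweep} gives a cut of sparsity less than $4a$.
\item Minimize $e(T)-4a\cov(T)$ by a minimum cut. If the minimum is negative, then $\sigma(T)<4a$, because
\[
\cov(T)\le\mu(T\cap K)(1-\mu(T))\le\mu(T)(1-\mu(T)).
\]
\end{enumerate}
If step 2 or step 3 finds a cut, we make it the current cut and repeat. Each repetition divides $\sigma$ by at least $1.05$. Every finite sparsity is a rational number of polynomial bit length, so there are only polynomially many repetitions.

If neither step finds a cut, we output the current one. With $M:=\max\{\sqrt{opt},opt\}$, Lemma~\ref{lm:lower} gives $3a^2\le(8+a)\,opt\le 8M^2+aM$. Since $8/1.9^2+1/1.9<3$, this forces $a<1.9M$, and so $\sigma=4.2a<8M$.
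\end{proof}

\section{The Semidefinite Program Without Cases}\label{sec:sdp}

A feasible solution of the Goemans-Linial relaxation is a family of vectors $\{\bx_v\}_{v\in V}$ such that $d(u,v):=\|\bx_u-\bx_v\|^2$ satisfies the triangle inequality and $\E_{\bar H}d(u,v)=1$. Its cost is $\E_{\bar G}d(u,v)$. Here the subscript indicates the distribution of the pair $(u,v)$.

The rounding in \cite{T13} turns a solution of cost $\epsilon\le1$ into a cut of sparsity at most $8\sqrt\epsilon$. Like that rounding, the one below uses distance functions together with the Euclidean lengths $\sqrt d$, which we reach through a Gaussian projection as in \cite{KW16}. Distances from single vertices turn out to be enough, so no dense ball has to be found.

\begin{theorem}\label{th:sdp}
Let $H$ have rank one, let $\{\bx_v\}$ be a feasible solution of cost $\epsilon$, and let $g$ be a standard Gaussian vector. Let $\sigma$ be the least sparsity of a set $\{v:f(v)>t\}$, where $f$ is either $v\mapsto\langle g,\bx_v\rangle$ or $v\mapsto d(v,z)$ for some $z\in V$. Then $\sigma\le\sqrt{8\epsilon}+\epsilon$ with probability at least $1/(2\pi)$.
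\end{theorem}

\begin{proof}
Some $d(\cdot,z)$ is nonconstant on the support of $\mu$, so $\sigma<\infty$. Integrating over the threshold $t$ shows that each of the functions $f$ satisfies
\begin{equation}\label{eq:coarea}
\sigma\cdot\E_{\bar H}|f(u)-f(v)|\ \le\ \E_{\bar G}|f(u)-f(v)| .
\end{equation}
For $f=d(\cdot,z)$, the right side is at most $\epsilon$ by the triangle inequality. So $\epsilon=0$ implies $\sigma=0$, and we may assume that both are positive.

Let $b:=\E_{\bar H}\sqrt{d(u,v)}>0$. Because $\bar H$ is a product distribution, some $z$ has $\E_{u\sim\mu}\sqrt{d(u,z)}\le b$. Put $Y_u:=\sqrt{d(u,z)}$. Averaging $d(u,v)\le Y_u^2+Y_v^2$, and then using $(Y_u-Y_v)^2\le|Y_u^2-Y_v^2|$ and \eqref{eq:coarea}, we get
\begin{equation}\label{eq:var}
1\ \le\ 2\E_{u\sim\mu}Y_u^2\ =\ 2\Bigl(\E_{u\sim\mu}Y_u\Bigr)^2+\E_{\bar H}(Y_u-Y_v)^2\ \le\ 2b^2+\frac{\epsilon}{\sigma}.
\end{equation}

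To bound $b$, take $f(v)=\langle g,\bx_v\rangle$ and define
\[
D:=\frac1b\,\E_{\bar H}|f(u)-f(v)|,\qquad N:=\frac1{2\sqrt\epsilon}\,\E_{\bar G}|f(u)-f(v)| .
\]
Each $f(u)-f(v)$ is a centered Gaussian of variance $d(u,v)$. Hence $\E_g D=\sqrt{2/\pi}$. Moreover $\E_g N\le\frac12\sqrt{2/\pi}$ by Jensen's inequality, and $\E_g D^2\le1$ by Minkowski's inequality. By Cauchy-Schwarz,
\[
\tfrac12\sqrt{2/\pi}\ \le\ \E_g[D-N]\ \le\ \E_g\bigl[D\cdot1_{D>N}\bigr]\ \le\ \sqrt{\P[D>N]} .
\]
So $D>N$ with probability at least $1/(2\pi)$. In that event \eqref{eq:coarea} gives $b<2\sqrt\epsilon/\sigma$, and \eqref{eq:var} gives $\sigma(\sigma-\epsilon)\le8\epsilon$, which implies the claim.
\end{proof}

\end{document}
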